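\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Exponents and exactness of iterated discriminants}
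\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schl\"afli's method computes a multiple of the mixed discriminant of $r+1$ Laurent polynomials with common support $A$ as a discriminant of a discriminant. Dickenstein, Di Rocco and Morrison showed that the extraneous factors are powers of Chow forms of components of the singular locus of the $A$-discriminant. They left open the exponents, and the question of when no such factor occurs.

We prove that this singular locus has codimension at most three for every $A$. Hence the method is never exact for $r\ge 3$, and it returns zero for $r\ge 4$. We list all smooth projective toric varieties, of any dimension, for which it is exact; this contains the conjectured list for Segre--Veronese varieties. We also express all the exponents through Milnor numbers. The conjectured values $2$ and $3$ hold for the lattice points of every smooth polytope, while five points in the plane already give the value $8$ in place of $3$.
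\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\Z^n$, $n\ge1$, be a set of $N+1$ points whose differences generate $\Z^n$. An \emph{$A$-polynomial} is a Laurent polynomial $f=\sum_{a\in A}c_ax^a$ with complex coefficients. The monomials $x^a$ embed the torus $T=(\C^*)^n$ in $\PP^N$, with closure $X_A$. The dual variety $X_A^\vee$ is the closure of the set of $A$-polynomials with a multiple root in $T$. We assume that $A$ is \emph{non-defective}, meaning that $X_A^\vee$ is a hypersurface. Its equation is the \emph{$A$-discriminant} $D_A$ of \cite{GKZ}, of degree $\delta\ge2$. Configurations are taken up to affine lattice isomorphism, and equalities of discriminants up to a nonzero constant. We write $\Delta_b$ for the unit simplex of dimension $b$, and identify it, its dilates and their products with their sets of lattice points.

It is classical that the tangency of two quadrics with matrices $M_0,M_1$ is detected by the discriminant of the binary form $\det(\lambda_0M_0+\lambda_1M_1)$. Schl\"afli used the same device for hyperdeterminants \cite[Ch.~14]{GKZ}. Dickenstein, Di Rocco and Morrison \cite{DDM} extended it to arbitrary supports.

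\begin{definition}
Let $1\le r\le n$ and let $p_0,\dots,p_r$ be $A$-polynomials. The \emph{mixed discriminant} $MD_{r,A}$ is the discriminant of the configuration $\Delta_r\times A$. It defines the closure of the set of systems with a common root in $T$ at which the gradients satisfy a linear relation with nonzero coefficients \cite[Propositions 3.3 and 3.4]{DDM}. The \emph{iterated discriminant} $ID_{r,A}$ is the discriminant of $D_A(\lambda_0p_0+\dots+\lambda_rp_r)$ as a form of degree $\delta$ in $\lambda$.
\end{definition}

Let $\sigma(A)\ge1$ be the codimension, in the affine hypersurface $\{D_A=0\}\subset\C^A$, of its singular locus. This is the codimension of $\sing(X_A^\vee)$ in $X_A^\vee$, unless $X_A^\vee$ is smooth, in which case $\sigma(A)=N>n$. The main theorem of \cite{DDM} states that
\begin{equation}\label{eq:DDM}
ID_{r,A}=\begin{cases}
MD_{r,A}&\text{if }r<\sigma(A),\\
MD_{r,A}\prod_Y Ch_Y^{\mu_Y}&\text{if }r=\sigma(A),\\
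0&\text{if }r>\sigma(A).
\end{cases}
\end{equation}
Here $Y$ runs over the components of $\sing(X_A^\vee)$ of codimension $r$ in $X_A^\vee$, the Chow form $Ch_Y$ vanishes when the span of $p_0,\dots,p_r$ meets $Y$, and $\mu_Y\ge2$. To apply \eqref{eq:DDM} one needs the numbers $\sigma(A)$ and $\mu_Y$, and these are the subject of this paper. For $b\ge1$ and $k\ge0$, put
\[
Q_{b,k}=\{e_i+e_j:\ 0\le i\le b,\ 0\le j\le b+k\}\subset\Z^{b+k+1}.
\]
This is the support of the quadrics in $\PP^{b+k}$ that contain a coordinate $\PP^{k-1}$. It is also the Cayley configuration of $2\Delta_b$ and $k$ copies of $\Delta_b$. Theorems \ref{th:bound}, \ref{th:smooth}, \ref{th:exp} and \ref{th:23} give the following.

\begin{thm*}
Let $A\subset\Z^n$ be non-defective and let $1\le r\le n$.
\begin{enumerate}
\item We have $\sigma(A)\le3$. Hence $ID_{r,A}\ne MD_{r,A}$ if $r\ge3$, and $ID_{r,A}=0$ if $r\ge4$.
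\item If $X_A$ is smooth, then $ID_{r,A}=MD_{r,A}$ exactly in the following cases:
\begin{itemize}
\item $A=\Delta_b\times\Delta_b$ and $r\in\{1,2\}$;
\item $A=\Delta_1\times\Delta_1\times\Delta_1$ and $r=1$;
\item $A=Q_{b,k}$ with $0\le k<b$, and $r=1$.
\end{itemize}
\item Each exponent $\mu_Y$ is the sum of the Milnor numbers, at a general point of $Y$, of the restrictions of $D_A$ to general linear spaces of dimensions $r+1$ and $r$ through that point.
\item Suppose that $r=1$ and that $A$ is the set of lattice points of a smooth polytope. Then $\mu_Y=2$ if the general member of $Y$ has two multiple roots in $T$, and $\mu_Y=3$ if it has a degenerate multiple root in $T$.
\end{enumerate}
\end{thm*}

We now describe the contents and their relation to earlier work. Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:conormal} collects standard facts on conormal varieties.

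Section~\ref{sec:exp} concerns the exponents. Factors of iterated univariate discriminants were studied in \cite{BM,LM}. Part (3) is a polynomial form of the Pl\"ucker--Teissier formula \cite{Te,Kl}, and its proof rests on a lemma of Teissier; see \cite{BB} for related multiplicities in degenerations of discriminants. Part (4) is Conjecture~4.9 of \cite{DDM} for smooth polytopes. We also prove it whenever the relations of $A$ are spanned by quadratic ones, and we show that it fails without a hypothesis on $A$. For $n=1$, the transversal singularities of $X_A^\vee$ were recently described, under mild assumptions, by Esterov, Vladimirov and Yuran \cite{EVY}.

In Section~\ref{sec:bound} we prove part (1), by showing that the coordinate ring of $X_A^\vee$ is never factorial.

Section~\ref{sec:smooth} contains the proof of part (2). The case of Segre varieties is due to Weyman and Zelevinsky \cite{WZ}. Smooth polygons and some Segre--Veronese varieties are treated in \cite{DDM}, where the answer for all Segre--Veronese varieties is Conjecture~5.3. Holweck \cite{Ho} proved that the duals of Veronese re-embeddings other than $\PP^n(2)$, and of many Segre products, are singular in codimension one; this covers a large part of that conjecture. Our approach is different and applies to all smooth toric varieties: a degree computation reduces the problem to polyhedral adjunction theory.

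For singular $X_A$ and $r\le2$ we do not obtain a classification. Section~\ref{sec:singular} gives a necessary condition, and a family of examples which shows that no list as short as the one in part (2) can hold.

\section{Motivating examples}\label{sec:examples}

The first example is the smallest case in part (2) that is not a product of dilated simplices.

\begin{example}
Remove a vertex from $2\Delta_3$. The result is $A=Q_{2,1}$, and $X_A$ is the blow-up of $\PP^3$ at a point. An $A$-polynomial is given by a symmetric $3\times3$ matrix $S$ and a vector $\beta\in\C^3$, and
\begin{equation}\label{eq:V7}
D_A=\det\begin{pmatrix}S&\beta\\ \beta^t&0\end{pmatrix}=-\beta^t\operatorname{adj}(S)\,\beta .
\end{equation}
This quartic is singular where $\beta=0$ and where $S$ vanishes on the plane $\beta^\perp$. Both loci have codimension three in $\C^9$. Thus $\sigma(A)=2$ and $ID_{1,A}=MD_{1,A}$. Removing a vertex from $2\Delta_2$ gives $Q_{1,1}$ instead. There $\beta\in\C^2$, and the locus $\beta=0$ produces the extraneous factor found in \cite[Example~4.6]{DDM}.
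\end{example}

The second example shows that a general degenerate multiple root need not be a cusp.

\begin{example}\label{ex:five}
Let $A$ consist of the five points $a_i=(i,\binom i2)$, $0\le i\le4$, and let
\[
f=1-4x+6x^2y-4x^3y^3+x^4y^6 .
\]
The $A$-polynomials singular at $(1,1)$ are those with coefficients
\begin{equation}\label{eq:ker}
c_i=(-1)^i\tbinom4i(\alpha+\beta i),\qquad \alpha,\beta\in\C .
\end{equation}
Put $x=e^{u-3v}$ and $y=e^{2v}$. Up to a common unit, the monomials become $e^{(i-2)u+(i-2)^2v}$, and the Hessian determinant at $u=v=0$ is $-(24\beta)^2$. So $A$ is non-defective, and the closure of the set of polynomials with a degenerate multiple root is the closure $Y$ of the torus orbit of $f$. This is a surface in the threefold $X_A^\vee$. Up to a unit, $f$ equals
\[
2e^{4v}\cosh 2u-8e^v\cosh u+6=12v^2+12u^2v+u^4+\cdots,
\]
where the omitted terms have higher degree for $\deg u=1$, $\deg v=2$. The singularity is therefore a tacnode. We will see in Example~\ref{ex:five2} that $\mu_Y=8$.
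\end{example}

\section{The conormal variety}\label{sec:conormal}

From now on we write $X=X_A$. Let $W\subset X\times X^\vee$ be the closure of the set of pairs $(x,f)$ such that $x$ is a smooth point of $X$ and the hyperplane section $\{f=0\}$ is singular at $x$. It is irreducible of dimension $N-1$. Let $\pi\colon W\to X^\vee$ be the projection. We regard the fibers of $\pi$ as subschemes of $X$.

\begin{remark}\label{rem:W}
We use two classical facts \cite[Ch.~1]{GKZ}.
\begin{enumerate}
\item By biduality, $\pi$ is an isomorphism over the smooth locus of $X^\vee$, with inverse $f\mapsto(\nabla D_A(f),f)$.
\item Over the smooth locus of $X$, the variety $W$ is a projective bundle. There the fiber $\pi^{-1}(f)$ is the singular scheme of $\{f=0\}$, and its tangent space at $x$ is the kernel of the Hessian of $f$ at $x$.
\end{enumerate}
In particular, if $f$ has a degenerate singular point at a smooth point of $X$, then $f\in\sing(X^\vee)$.
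\end{remark}

Let $Y\subset X^\vee$ be an irreducible subvariety and $f$ a smooth point of $Y$. The tangent space at $f$ to the affine cone over $Y$ is a space of linear forms on $\PP^N$. We denote their common zero set by $\Pi_f$. It is a linear space of dimension $N-1-\dim Y$. The next two lemmas are standard.

\begin{lemma}\label{lem:span}
For general $f\in Y$, all points of $\pi^{-1}(f)$ lie in $\Pi_f$.
\end{lemma}

\begin{proof}
The contact form $\langle df,x\rangle$ vanishes on a dense open subset of $W$. Hence it vanishes on a resolution of $W$, and so on the smooth locus of every subvariety $E\subset W$. Take for $E$ a component of $\pi^{-1}(Y)$ that dominates $Y$. The map $E\to Y$ is submersive on a dense subset of its general fiber. The points of that subset lie in $\Pi_f$, and $\Pi_f$ is closed.
\end{proof}

\begin{lemma}\label{lem:ZMT}
Suppose that $\sigma(A)\ge2$ and that $X$ is smooth. Then the singular locus of each singular hyperplane section of $X$ is connected, and every isolated singular point of a hyperplane section is a node.
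\end{lemma}

\begin{proof}
By Serre's criterion $X^\vee$ is normal. By Zariski's main theorem, the birational morphism $\pi$ has connected fibers and is a local isomorphism at every point that is isolated in its fiber. Now apply Remark~\ref{rem:W}(2).
\end{proof}

\section{The exponents of the Chow forms}\label{sec:exp}

In this section $r=\sigma(A)\le n$, and $Y$ is a component of $\sing(X^\vee)$ of codimension $r$ in $X^\vee$. Consider the flags $y\in H\subset\Lambda$, where $y\in Y$ and $H,\Lambda$ are linear subspaces of $(\PP^N)^\vee$ of dimensions $r$ and $r+1$. They form an irreducible variety. For a general flag, $\Lambda$ is a general linear space. By Bertini's theorem, $\Lambda$ meets $Y$ transversally, $X^\vee\cap\Lambda$ has finitely many singular points, and $y$ is the only singular point of the scheme $X^\vee\cap H$. Let $m_{r+1}(Y)$ and $m_r(Y)$ be the Milnor numbers at $y$ of $D_A|_\Lambda$ and $D_A|_H$.

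We need the following lemma of Teissier \cite[Ch.~II, Proposition~1.2]{Te}. If a germ $g(t,\lambda_1,\dots,\lambda_r)$ and its restriction to $t=0$ have isolated singularities, then the sum of their Milnor numbers is
\begin{equation}\label{eq:teissier}
\dim_\C\ \C\{t,\lambda\}\big/\big(g,\partial g/\partial\lambda_1,\dots,\partial g/\partial\lambda_r\big).
\end{equation}

\begin{theorem}\label{th:exp}
The exponent of $Ch_Y$ in $ID_{r,A}$ is $\mu_Y=m_{r+1}(Y)+m_r(Y)$.
\end{theorem}

\begin{proof}
Let $p_0$ represent a general point $y\in Y$, and let $p_1,\dots,p_r,q$ be general $A$-polynomials. They define a general flag, with $H=\langle p_0,\dots,p_r\rangle$ and $\Lambda=\langle H,q\rangle$. We compare the orders at $t=0$ of the two sides of \eqref{eq:DDM} along $p(t)=(p_0+tq,p_1,\dots,p_r)$.

The spans of the $p(t)$ form a general pencil of hyperplanes of $\Lambda$. The $\deg Y$ points of $Y\cap\Lambda$ lie on distinct members of this pencil, and $Ch_Y$ has degree $\deg Y$ in $p_0$. So $Ch_Y(p(t))$ has a simple zero at $t=0$. The other Chow forms do not vanish at $p(0)$.

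Suppose that $MD_{r,A}(p(0))=0$. Then there is $(x,f)\in W$ with $f\in H$ and $p_i(x)=0$ for all $i$, since this is a closed condition on $H$ that holds at a general zero of $MD_{r,A}$. By Remark~\ref{rem:W}(1), $f$ is a singular point of $X^\vee\cap H$, so $f=y$. But $\pi^{-1}(y)$ has dimension at most $N-2-\dim Y=r-1$, so the general linear forms $p_1,\dots,p_r$ have no common zero on it. This contradiction shows that the right side of \eqref{eq:DDM} has order $\mu_Y$.

The left side is the resultant of the $r+1$ partial derivatives in $\lambda$ of $D_A(\sum\lambda_ip_i(t))$ \cite[Ch.~13, Proposition~1.7]{GKZ}. The resultant hypersurface is the image, under a proper birational map, of the smooth variety of pairs consisting of a system and a common zero. By the projection formula, the order of the resultant is the length of the part over $t=0$ of the scheme cut out in $\C\times\PP^r$ by these derivatives. This part is supported at $\lambda=(1:0:\dots:0)$. By Euler's relation its length is \eqref{eq:teissier}, for $g=D_A(p_0+tq+\sum_{i\ge1}\lambda_ip_i)$.
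\end{proof}

\subsection{Pencils}
Now let $r=1$ and let $f\in Y$ be general. Then $\Pi_f$ is a line. The fiber $\pi^{-1}(f)$ is finite, because $\dim\pi^{-1}(Y)\le N-2=\dim Y$. The exponent can be read from the singularities of $f$ itself. Recall that a singularity has type $\mathsf A_e$ if it is $z^{e+1}+w_2^2+\dots+w_n^2$ in suitable coordinates. Nodes, cusps and tacnodes have $e=1,2,3$.

\begin{proposition}\label{prop:pencil}
Let $r=1$ and let $f\in Y$ be general.
\begin{enumerate}
\item If $x\in\pi^{-1}(f)$ is a smooth point of $X$, then $f$ has a singularity of type $\mathsf A_e$ at $x$ for some $e\ge1$. Its singular scheme at $x$, which has length $e$, is contained in the line $\Pi_f$.
\item If $\pi^{-1}(f)$ consists of $s$ smooth points of $X$, of types $\mathsf A_{e_1},\dots,\mathsf A_{e_s}$, then
\[
\mu_Y=(e_1+\dots+e_s)^2-s .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
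(1) Let $\Lambda$ be a general plane through $f$. Since $f$ is general in $Y$, this is a general plane. By Bertini's theorem, $\widetilde C=\pi^{-1}(\Lambda)$ is a smooth curve at $(x,f)$. It contains the scheme $\pi^{-1}(f)$, so the Hessian of $f$ at $x$ has corank at most one. The singularity is isolated, so it has type $\mathsf A_e$.

As $f$ is general, $x$ extends to a holomorphic family of $\mathsf A_e$ singularities $x(f')$, for $f'$ near $f$ in the cone over $Y$. The splitting lemma with parameters gives coordinates centered at $x(f')$, depending holomorphically on $f'$, in which $f'=z^{e+1}+\sum w_i^2$. Differentiating with respect to $f'$, we see that every tangent vector to the cone at $f$ lies in the ideal $(z^e,w_2,\dots,w_n)$. This is the ideal of the singular scheme.

(2) The points of $\pi^{-1}(f)$ correspond to the branches at $f$ of the plane curve $X^\vee\cap\Lambda$. Fix one such point $x$, of type $\mathsf A_e$, and write the points of $\Lambda$ near $f$ as $f+c_0g_0+c_1g_1$. Since $\Lambda$ is transverse to $Y$, the forms $g_0,g_1$ are homogeneous coordinates on $\Pi_f$. We choose them so that $g_1(x)=0$.

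Let $\tau$ be a local parameter on $\widetilde C$ at $(x,f)$, and let $u(\tau)=(g_1/g_0)(x(\tau))$. The polynomial $f+c_0(\tau)g_0+c_1(\tau)g_1$ is singular at $x(\tau)$. Differentiating its value there gives $c_0'+uc_1'=0$. Thus $\ord c_0=\ord c_1+\ord u>\ord c_1$. The ideal $(c_0,c_1)$ defines the fiber, so $\ord c_1=e$. Hence the branch has multiplicity $e$, as in \cite{Di}, and its tangent line consists of the members of $\Lambda$ that vanish at $x$. Different points of $\Pi_f$ therefore give different tangent lines.

If $e\ge2$, then $\ord u=1$, because $u$ generates the maximal ideal of the fiber by (1). The branch then has orders $(e,e+1)$ and Milnor number $e(e-1)$. This value is also correct for $e=1$. Put $m=e_1+\dots+e_s$. The formula for the Milnor number of a union of branches gives
\[
m_2(Y)=\sum_je_j(e_j-1)+2\sum_{i<j}e_ie_j-s+1=m^2-m-s+1 .
\]
Since $m_1(Y)=m-1$, the result follows from Theorem~\ref{th:exp}.
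\end{proof}

Conjecture~4.9 of \cite{DDM} predicts $\mu_Y=2$ for the locus of polynomials with two non-degenerate multiple roots, and $\mu_Y=3$ for the locus of those with a degenerate multiple root. In the setting of Proposition~\ref{prop:pencil}(2), these values occur precisely when $f$ has exactly two nodes or exactly one cusp. This need not be the case.

\begin{example}[Example~\ref{ex:five}, continued]\label{ex:five2}
Every point of $\pi^{-1}(f)$, with homogeneous coordinates $x_0,\dots,x_4$, satisfies $\sum_i(-1)^i\binom4i x_i\,(1,a_i)=0$. A point of $X\setminus T$ has at most two nonzero coordinates, so it cannot satisfy this relation. At a point of $T$ the relation says, by \eqref{eq:ker}, that the $i$-th monomial takes the value $1+\beta i$ for some $\beta$. The cases $i=1,2,3$ give $(1+2\beta)^3=(1+\beta)^3(1+3\beta)$, that is, $\beta^3(2+3\beta)=0$. For $\beta=-2/3$ we get $(x,y)=(1/3,-3)$, and then $x^4y^6=9\ne1+4\beta$. So the tacnode $(1,1)$ is the only point of the fiber, and $\mu_Y=3^2-1=8$.

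The value $2$ can fail too. For $A=\{0,1,4,8\}$, it is observed in \cite{EVY} that the polynomials $(\alpha+\beta x^4)^2$ form a component whose transversal singularity is a union of four lines. Its exponent is $12$.
\end{example}

In both examples the line $\Pi_f$ meets $X$ in a scheme of length at least three. This turns out to be the only obstruction.

\begin{definition}
We say that $A$ has the \emph{trisecant property} if every line that passes through a point of $T$ and meets $X$ in a scheme of length at least three is contained in $X$.
\end{definition}

A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. The \emph{neighbors} of a vertex are the lattice points next to it on its edges.

\begin{lemma}\label{lem:tri}
The configuration $A$ has the trisecant property in each of the following cases:
\begin{enumerate}
\item the affine relations of $A$ are spanned over $\Q$ by relations of the form $a+a'=a''+a'''$;
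\item $A$ is the set of lattice points of a smooth polytope.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Pi$ be a line as in the definition. Every quadric containing $X$ contains $\Pi$. The quadratic binomials vanishing on $X$ define a subgroup of the torus of $\PP^N$, whose identity component is $T$ by hypothesis. The part of $\Pi$ in that torus is connected and meets $T$, so it lies in $T$.

(2) For $n=1$ this follows from (1). Let $n\ge2$ and let $A'\subset A$ be the set of lattice points on two-dimensional faces. We claim that $A'$ satisfies (1). Equivalently, every function $\phi\colon A'\to\Q$ that respects the quadratic relations is affine.

By Koelman's theorem \cite{Ko}, the toric ideal of a lattice polygon with at least four boundary lattice points is generated by quadrics. The only other smooth polygon is $\Delta_2$. So $\phi$ is affine on each two-dimensional face. For a vertex $v$, let $\phi_v$ be the affine function that agrees with $\phi$ at $v$ and its neighbors. It agrees with $\phi$ on all two-dimensional faces through $v$. If $w$ is an adjacent vertex, these faces contain $w$ and its neighbors, so $\phi_w=\phi_v$. This proves the claim.

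The projection $X_A\to X_{A'}$ is an isomorphism that preserves $\OO(1)$. Let $\xi\subset X_A$ be a collinear scheme of length three that meets $T$. Its image is again collinear, so by (1) it lies on a line contained in $X_{A'}$. The preimage of that line is a line in $X_A$ containing $\xi$.
\end{proof}

\begin{theorem}\label{th:23}
Assume that $A$ has the trisecant property and that $r=1$. Suppose that a general $f\in Y$ has at least two multiple roots in $T$, or a degenerate one. Then either $f$ has exactly two nodes and $\mu_Y=2$, or $f$ has exactly one cusp and $\mu_Y=3$.
\end{theorem}

\begin{proof}
Let $\xi_0$ be the singular scheme of $f$ in $T$. It has length at least two. Let $\xi$ be the union of $\xi_0$ and the remaining points of $\pi^{-1}(f)$. By Lemma~\ref{lem:span} and Proposition~\ref{prop:pencil}(1), $\xi\subset\Pi_f\cap X$. The $A$-polynomials $f$ and $x_i\,\partial f/\partial x_i$ are linear forms on $\PP^N$ that vanish on $\xi_0$, hence on the line $\Pi_f$.

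If $\xi$ had length at least three, then $\Pi_f\subset X$, and $f$ would be singular along the curve $\Pi_f\cap T$. This contradicts the finiteness of $\pi^{-1}(f)$. So $\xi=\xi_0$ has length two, and Proposition~\ref{prop:pencil}(2) applies.
\end{proof}

\section{A bound for all configurations}\label{sec:bound}

Dual hypersurfaces of projective varieties can have very small singular loci: the dual of a smooth quadric is smooth. We show that this does not happen for toric varieties. The tool is Grothendieck's theorem that a local complete intersection ring is factorial if its localizations at primes of height at most three are factorial \cite[Exp.~XI, Corollaire~3.14]{SGA2}.

\begin{theorem}\label{th:bound}
For every non-defective $A$, the ring $R=\C[c_a:a\in A]/(D_A)$ is not factorial. Consequently $\sigma(A)\le3$.
\end{theorem}

\begin{proof}
Write $\partial_a=\partial D_A/\partial c_a$. By biduality, the gradient of $D_A$ at a general point of $X^\vee$ defines a point of $T$. Hence each $\partial_a$ is nonzero in $R$, and
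\begin{equation}\label{eq:rel}
\prod_{a\in A}\partial_a^{\,u_a}=1\qquad\text{for all }u\in\Z^A\text{ with }\sum_au_a(1,a)=0
\end{equation}
in the fraction field of $R$.

Suppose that $R$ is factorial. Then
\begin{equation}\label{eq:fact}
\partial_a=\kappa_a\prod_jg_j^{\,e_{ja}}\quad\text{in }R,
\end{equation}
with $\kappa_a\in\C^*$ and pairwise non-associate homogeneous primes $g_j$. By \eqref{eq:rel} and unique factorization, $\sum_au_ae_{ja}=0$ and $\prod_a\kappa_a^{u_a}=1$ for all such $u$ and all $j$. Lift the $g_j$ to homogeneous polynomials. The two sides of \eqref{eq:fact} have degree $\delta-1$ and differ by a multiple of $D_A$, so they are equal as polynomials. Therefore \eqref{eq:rel} holds identically on $\C^A$. In other words, $\nabla D_A$ maps all of $\C^A$ into the affine cone $\widehat X$ over $X$.

Let $c$ be a general point of $\{D_A=0\}$ and let $x=\nabla D_A(c)\ne0$. The image of the Hessian matrix $\operatorname{Hess}D_A(c)$ lies in $T_x\widehat X$. By biduality, the linear form $c$ vanishes on $T_x\widehat X$. Euler's relation now gives
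\[
0=c^t\operatorname{Hess}D_A(c)=(\delta-1)\,x^t,
\]
which is a contradiction.

Finally, suppose that $\sigma(A)\ge4$. Then $R$ is regular in codimension at most three. By Grothendieck's theorem, its localization at the irrelevant ideal is factorial. A normal graded domain with $R_0=\C$ has the same class group as this localization \cite[Corollary~10.3]{Fo}. So $R$ would be factorial.
\end{proof}

Part (1) of the main theorem follows from \eqref{eq:DDM}. The bound is attained by the determinant, for which $A=\Delta_b\times\Delta_b$.

\section{Smooth configurations}\label{sec:smooth}

In this section $X$ is smooth. This means that $P=\conv(A)$ is a smooth polytope and that $A$ contains the neighbors of its vertices \cite[Ch.~5]{GKZ}. We do not assume that $A=P\cap\Z^n$.

\begin{theorem}\label{th:smooth}
Let $A$ be non-defective with $X_A$ smooth. Then
\[
\sigma(A)=\begin{cases}
3&\text{if }A=\Delta_b\times\Delta_b\text{ with }b\ge1,\\
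2&\text{if }A=\Delta_1\times\Delta_1\times\Delta_1,\text{ or }A=Q_{b,k}\text{ with }0\le k<b,\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The proof uses three lemmas. Write $P=\{\ell_i\ge0\text{ for all }i\}$, where the affine function $\ell_i$ is the lattice distance to the $i$-th facet. Let $F_i\subset X$ be the corresponding toric divisor. Put
\[
\rho=\max_{z\in P}\ \min_i\ \ell_i(z)>0 .
\]
The number $1/\rho$ is the $\Q$-codegree of $P$ \cite{DDP,DHNP}. The first lemma compares degrees through a non-degenerate Hessian, an idea familiar from Ein's work on dual varieties \cite{Ein}.

\begin{lemma}\label{lem:rho}
If $\sigma(A)\ge2$, then $\rho\le\dfrac{2(\delta-1)}{n\delta}<\dfrac2n$.
\end{lemma}

\begin{proof}
A general plane section $C$ of $X^\vee$ is a smooth curve of degree $\delta$ that avoids $\sing(X^\vee)$. The gradient of $D_A$ defines a morphism $\gamma\colon C\to X$ whose image meets $T$. For $L=\OO_X(1)$ we have $\gamma^*L=\OO_C(\delta-1)$.

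The Hessian of $f\in C$ at $\gamma(f)$ depends linearly on $f$, and it is non-degenerate by Remark~\ref{rem:W}. It therefore defines an isomorphism
\[
\gamma^*T_X\ \cong\ \gamma^*(\Omega_X\otimes L)\otimes\OO_C(1).
\]
Taking degrees gives $-2\deg\gamma^*K_X=n(\delta(\delta-1)+\delta)=n\delta^2$.

Let $d_i=\deg\gamma^*F_i\ge0$. We have $-K_X\sim\sum F_i$, and $L\sim\sum\ell_i(a)F_i$ for each $a\in\Z^n$. Hence $\sum d_i=n\delta^2/2$, and the function $\sum d_i\ell_i$ is the constant $\delta(\delta-1)$. Evaluating it at a point where all $\ell_i\ge\rho$ gives the inequality.
\end{proof}

Smooth polytopes of large codegree were classified in \cite{DDP,DN}, and in a wider range in \cite{AM} under the assumption of $\Q$-normality. We need the range $1/\rho>n/2$ without that assumption. As in \cite{DHNP}, we work with the facets closest to a point where $\rho$ is attained.

Call $A$ a \emph{bundle of type $(b,k)$} if it is the Cayley configuration $\bigcup_{i=0}^k\{e_i\}\times A_i$ of sets $A_i\subset\Z^b$ that all embed the same smooth toric variety $Z$ of dimension $b$. If $L_i$ is the line bundle on $Z$ given by $A_i$, then $X=\PP(L_0\oplus\dots\oplus L_k)$ and $n=b+k$. For example, $Q_{b,k}$ is a bundle of type $(b,k)$.

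\begin{lemma}\label{lem:poly}
If $n\ge2$ and $\rho<2/n$, then $A$ is a bundle of type $(b,k)$ with $k\ge b-1$, or $A=Q_{b,k}$ for some $b\ge1$ and $k\ge0$.
\end{lemma}

\begin{proof}
Choose $z\in P$ with $\ell_i(z)\ge\rho$ for all $i$. By the maximality of $\rho$, the origin lies in the convex hull of the linear parts of those $\ell_i$ with $\ell_i(z)=\rho$. Let $I$ be a minimal set of such indices with this property. By Carath\'eodory's theorem, the linear parts indexed by $I$ span a space of dimension $|I|-1$, so $|I|\le n+1$. After scaling we have an identity
\begin{equation}\label{eq:circuit}
\sum_{i\in I}t_i\ell_i=1,\qquad t_i>0 .
\end{equation}
Let $s=\sum_{i\in I}\ell_i$, so that $s(z)=|I|\rho$. Let $v$ be a vertex at which $s$ is minimal on $P$. By \eqref{eq:circuit}, the integer $s(v)$ is positive. Recall that the $n$ functions $\ell_j$ vanishing at $v$ are lattice coordinates, in which the neighbors of $v$ are the unit vectors.

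\smallskip
\emph{Case 1: $s(v)=1$.} Write $I=\{0,\dots,k\}$, with $\ell_0(v)=1$ and $\ell_i(v)=0$ for $1\le i\le k$. Then $t_0=1$. At the neighbor of $v$ where $\ell_i=1$, the value $\ell_0=1-t_i$ is a non-negative integer, so $t_i=1$. Thus $s$ is the constant $1$, and $k+1=1/\rho>n/2$. With $b=n-k$, this says that $k\ge b-1$.

Every point of $A$ lies in exactly one of the faces $P_i=\{\ell_i=1\}$, $i\in I$. Each vertex of $P$ lies on $k$ facets from $I$ and on $b$ other facets. These $b$ facets cut out a face on which $(\ell_0,\dots,\ell_k)$ is injective. The face contains the vertex and $k$ of its neighbors, so it is a unit simplex with one vertex in each $P_i$. Hence the same sets of $b$ facets define the vertices of each $P_i$. The $P_i$ therefore have a common smooth normal fan, and $A$ is a bundle of type $(b,k)$.

\smallskip
\emph{Case 2: $s(v)\ge2$.} In the coordinates at $v$ we have $s=s(v)+\sum_j\beta_j\ell_j$ with integers $\beta_j\ge0$. Evaluating at $z$ and dividing by $\rho$ gives
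\[
n+1\ \ge\ |I|-\sum_j\beta_j\ \ge\ \frac{s(v)}{\rho}\ >\ \frac{n\,s(v)}2\ \ge\ n .
\]
So $|I|=n+1$, all $\beta_j$ vanish, and $s(v)=2$ because $n\ge2$. Thus $\ell=(\ell_i)_{i\in I}$ is injective, and it maps $A$ into $\{e_i+e_j:i,j\in I\}$. Let $J=\{i:2e_i\in\ell(A)\}$.

Suppose that a vertex maps to $e_i+e_j$ with $i\ne j$. It lies on the other $n-1$ facets from $I$, and these cut out an edge. The second endpoint of this edge maps to $2e_i$ or to $2e_j$. Hence $\sum_{i\in J}\ell_i\ge1$ at every vertex, and so on $A$. That is,
\[
\ell(A)\subset\{e_i+e_j:\ i\in J,\ j\in I\}.
\]
Conversely, let $i\in J$. The point of $A$ that maps to $2e_i$ is a vertex, and the $\ell_j$ with $j\in I\setminus\{i\}$ are the lattice coordinates there. So $\ell$ is a lattice isomorphism onto its affine image, and the neighbors of this vertex map to the points $e_i+e_j$. The inclusion is therefore an equality. Finally $|J|\ge2$, since each $\ell_i$ vanishes somewhere on $A$. Thus $A=Q_{b,k}$ with $b=|J|-1$.
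\end{proof}

\begin{lemma}\label{lem:bundle}
Let $A$ be a non-defective bundle of type $(b,k)$ with $k\ge b-1$ and $\sigma(A)\ge2$. Then either $k=b$ and every $A_i$ is $\Delta_b$, or $k=b-1$ and $A$ is $Q_{b,b-1}$ or $\Delta_1\times\Delta_1\times\Delta_1$.
\end{lemma}

\begin{proof}
Write an $A$-polynomial as $f=\sum_{i=0}^ky_ip_i$, where $p_i$ is an $A_i$-polynomial. Its singular points on $X$ are the pairs $(z,y)$, with $z\in Z$ and $y$ in the fiber, such that
\[
p_0(z)=\dots=p_k(z)=0,\qquad \sum_iy_i\,dp_i(z)=0 .
\]
If $k>b$, the existence of a common zero has codimension at least two. If $b=0$, then $X=\PP^N$. In both cases $A$ is defective. So $b\ge1$ and $k\in\{b-1,b\}$. We will use the inequality
\begin{equation}\label{eq:KT}
(M_1\cdots M_b)^b\ge(M_1^b)\cdots(M_b^b)
\end{equation}
for ample line bundles $M_i$ on $Z$ \cite[Theorem~1.6.1]{La}.

Let $k=b$. Then the singular locus of $f$ maps onto the common zero set of the $p_i$. Take $p_j=0$ and the other $p_i$ general. The common zero set consists of $\prod_{i\ne j}L_i$ distinct points. By Lemma~\ref{lem:ZMT} this intersection number is $1$, for every $j$. By \eqref{eq:KT}, $L_i^b=1$ for all $i$, so every $A_i$ is $\Delta_b$.

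Let $k=b-1$. General $p_1,\dots,p_k$ cut out transversally a smooth irreducible curve $\Gamma\subset Z$. The set $A_0$ embeds $\Gamma$ with degree $d=L_0\cdots L_k$. Suppose that $d\ge3$. Then some $p_0$ vanishes at a point of $\Gamma$ to a finite order $e\ge3$: take a flex if $\Gamma$ spans a plane, and an osculating hyperplane otherwise. In suitable local coordinates $t,p_1,\dots,p_k$ on $Z$ we have $p_0=t^e+\sum h_ip_i$. In the chart $y_0=1$,
\[
f=t^e+\sum_{i=1}^k(y_i+h_i)p_i .
\]
This is an isolated singularity that is not a node, contrary to Lemma~\ref{lem:ZMT}.

So $d\le2$. By \eqref{eq:KT}, some $A_i$ embeds $Z$ as a linear space or a smooth quadric. A smooth quadric of dimension at least three has Picard number one and is not a projective space, so it is not toric. Hence $Z$ is $\PP^b$ or $\PP^1\times\PP^1$. In the second case, $d\le2$ forces $L_0=L_1=\OO(1,1)$, and $A$ is the cube. In the first case the degrees of the $L_i$ are $(1,\dots,1)$ or $(2,1,\dots,1)$. The former gives $\Delta_{b-1}\times\Delta_b$, which is defective. The latter gives $Q_{b,b-1}$, since every lattice point of $2\Delta_b$ is a vertex or a neighbor of one.
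\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Suppose that $\sigma(A)\ge2$. If $n=1$, then $A$ is a bundle of type $(1,0)$, and Lemma~\ref{lem:bundle} gives $A=Q_{1,0}$. If $n\ge2$, we apply Lemmas~\ref{lem:rho} and~\ref{lem:poly}. Lemma~\ref{lem:bundle} settles the bundles with $k\ge b-1$, and in particular it excludes $Q_{b,k}$ for $k\ge b$. So $A$ is one of the listed configurations. It remains to compute $\sigma$ for these.

For $\Delta_b\times\Delta_b$, the discriminant is the generic determinant. It is singular along the matrices of corank at least two, which have codimension four in $\C^A$. For the cube it is the $2\times2\times2$ hyperdeterminant. This is singular along the tensors with a flattening of rank at most one, which form three components of dimension five in $\C^8$ \cite{WZ}.

Let $A=Q_{b,k}$ with $k<b$. An $A$-polynomial is a quadratic form on $\C^{b+1}\oplus\C^k$ with matrix
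\[
M=\begin{pmatrix}S&B\\B^t&0\end{pmatrix}.
\]
The locus where $B$ has rank less than $k$ is empty or has codimension $b-k+2\ge3$. The group $GL_{b+1}$ preserves $\{\det M=0\}$ and is transitive on the matrices $B$ of rank $k$. For $B=\binom{I_k}{0}$ we have $\det M=\pm\det S'$, where $S'$ is the lower right block of $S$ of size $b+1-k\ge2$. A generic symmetric determinant of size at least two is singular in codimension three. So the singular locus of the scheme $\{\det M=0\}$ has codimension exactly three in $\C^A$. In particular $\det M$ is irreducible.

Clearly $\det M$ vanishes on $X^\vee$. At a general zero of $\det M$ the matrix $B$ has rank $k$, so a kernel vector $(x,y)$ has $x\ne0$. It is a singular point of the quadric in $\PP^{b+k}\setminus\{x=0\}$, which is an open subset of $X$. Hence $A$ is non-defective, $D_A=\det M$, and $\sigma(A)=2$.
\end{proof}

Together with \eqref{eq:DDM}, this proves part (2) of the main theorem. For $k\ge1$, the variety of $Q_{b,k}$ is a blow-up of $\PP^{b+k}$, which is not a product of projective spaces. We obtain Conjecture~5.3 of \cite{DDM}.

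\begin{corollary}
Let $X_A=\PP^{k_1}(d_1)\times\dots\times\PP^{k_l}(d_l)$ be a non-defective Segre--Veronese variety and let $1\le r\le n$. Then $ID_{r,A}=MD_{r,A}$ if and only if $\PP^r\times X_A$ is $\PP^r\times\PP^b\times\PP^b$ with $r\le2$, or $(\PP^1)^4$, or $\PP^1\times\PP^n(2)$.
\end{corollary}

We can also factor all the remaining iterated discriminants of order at least two.

\begin{corollary}
If $X_A$ is smooth and $2\le r=\sigma(A)\le n$, then $ID_{r,A}=MD_{r,A}\prod_YCh_Y^2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:exp}, it suffices to check that $D_A$ has a node transversally to each $Y$. Along a locus of matrices of corank two, a Schur complement reduces $D_A$ to a generic, or a generic symmetric, $2\times2$ determinant. For the cube, at a tensor with slices $I_2$ and $(m_{ij})$, we have $D_A=(m_{11}-m_{22})^2+4m_{12}m_{21}$. The only other component is the locus where $B$ drops rank, for $A=Q_{b,b-1}$. After normalizing the first $k-1$ columns of $B$, the discriminant takes the form \eqref{eq:V7}, which is a non-degenerate quadric in $\beta$ for general $S$.
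\end{proof}

\section{Singular configurations}\label{sec:singular}

For singular $X_A$, Theorem~\ref{th:bound} leaves open when $ID_{r,A}=MD_{r,A}$ for $r=1,2$. We give a necessary condition. The \emph{lattice width} of $A$ is the least length of the interval spanned by $u(A)$, over all nonzero integral linear functions $u$.

\begin{proposition}
If $A$ is non-defective, has the trisecant property and has lattice width at least three, then $\sigma(A)=1$. In particular $ID_{r,A}\ne MD_{r,A}$ for $1\le r\le n$.
\end{proposition}

\begin{proof}
Suppose that $\sigma(A)\ge2$. We first find an irreducible variety $F\subset X$ of positive dimension that meets $T$ and is a hypersurface in a linear space. If $N=n+1$, take $F=X$. Otherwise, the polynomials singular at a given point of $T$ form a projective space of positive dimension, on which the Hessian determinant has a zero. So $W$ contains an irreducible divisor $E$ whose general point is a degenerate multiple root in $T$. Its image $Y$ lies in $\sing(X^\vee)$, so $\dim Y=N-2-j$ with $j\ge1$. A general fiber of $E\to Y$ has a component $F$ of dimension $j$ that meets $T$. By Lemma~\ref{lem:span}, $F\subset\Pi_f\cong\PP^{j+1}$.

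If $\deg F\ge3$, the trisecant property shows that $X$ contains the general line of that linear space. If $\deg F\le2$, take a general plane section of $F$. In either case $X$ contains a line or a smooth conic that meets $T$. At a point of this curve outside $T$, the orders of the coordinates of $T$ form a nonzero vector $u\in\Z^n$. The homogeneous coordinate indexed by $a$ vanishes there to order $u(a)-\min u(A)$, and this order is at most two. So the lattice width is at most two.
\end{proof}

On the other hand, there are many singular configurations for which the iteration is exact.

\begin{example}
Let $\mathcal B\subset\{0,1\}^k$ be \emph{any} set that is not contained in a facet of the cube. Let $A\subset\Z^{2k}$ be the support of
\[
f=g(t)+\sum_{j=1}^ky_j(u_jt_j-v_j),\qquad g=\sum_{\beta\in\mathcal B}c_\beta t^\beta .
\]
A multiple root satisfies $t_j=v_j/u_j$, $g(t)=0$ and $u_jy_j=-\partial g/\partial t_j$. For general $g$ vanishing at $t$, these derivatives are nonzero by the assumption on $\mathcal B$. Hence
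\[
D_A=\sum_{\beta\in\mathcal B}c_\beta\,m_\beta,\qquad m_\beta=\prod_{j=1}^ku_j^{1-\beta_j}v_j^{\beta_j}.
\]
This polynomial is irreducible, because it is linear in the $c_\beta$ and the monomials $m_\beta$ have no common factor. Its singular locus lies in the common zero set of the $m_\beta$, a union of coordinate subspaces of codimension at least two. Suppose that $\{w=w'=0\}$ is one of them. Some $m_\beta$ is not divisible by $w'$, and is therefore divisible by $w$ exactly once. So $\partial D_A/\partial w$ does not vanish identically on this subspace. Thus $\sigma(A)\ge2$, and $ID_{1,A}=MD_{1,A}$ for every such $\mathcal B$.

For $\mathcal B=\{0,1\}^k$, some pair $(u_j,v_j)$ vanishes at each singular point. If only one pair vanishes, the derivatives in that pair impose two independent conditions on the $c_\beta$. So the singular locus has codimension four in $\C^A$. Hence $\sigma(A)=3$, and $ID_{2,A}=MD_{2,A}$ as well.
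\end{example}

\end{document}
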